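\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\lda}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textbf{One bubble dynamics for the Sobolev critical fast diffusion equation in bounded domains: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Xiong showed that, up to the energy of two bubbles, a nonnegative solution of the Sobolev critical fast diffusion equation with zero Dirichlet data is asymptotic in relative error either to a steady state or to a single concentrating bubble. We give a short proof of their theorem. After lifting the solution to the sphere, the boundary condition becomes a positive measure located near one pole. The mass of this measure drives the bubble, and all other contributions are of lower order or integrable in time.
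\end{abstract}

\section{Introduction}

Let $n\ge3$ and let $\om\subset\R^n$ be a smooth bounded domain. We study the Cauchy--Dirichlet problem
\begin{equation}\label{eq:fde}
\pa_t\rho=\Delta\rho^m\ \ \mbox{in }\om\times(0,\infty),\qquad
\rho=0\ \ \mbox{on }\pa\om\times(0,\infty),\qquad \rho(\cdot,0)=\rho_0,
\end{equation}
where $0<m<1$ and $\rho_0\in C_0^1(\om)$ is nonnegative and nontrivial. The solution is positive until a finite time $T^*$, at which it vanishes identically. Write $d(x)=\operatorname{dist}(x,\pa\om)$. By DiBenedetto--Kwong--Vespri \cite{DKV} and Jin--Xiong \cite{JX19,JX22}, for every compact interval $I\subset(0,T^*)$,
\begin{equation}\label{eq:reg}
C_I^{-1}d\le\rho^m\le C_I\,d\ \ \mbox{in }\om\times I,\qquad
\pa_t^l\rho^m\in C^3(\overline\om\times I)\ \ \mbox{for all }l\ge0.
\end{equation}

For $\frac{n-2}{n+2}<m<1$, the solution behaves near $T^*$ like a separable one, whose profile solves
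\begin{equation}\label{eq:elliptic}
-\Delta S=S^p\ \mbox{ and }\ S>0\ \ \mbox{in }\om,\qquad S=0\ \ \mbox{on }\pa\om,\qquad p=1/m.
\end{equation}
Berryman--Holland \cite{BH} obtained this along a sequence of times, Feireisl--Simondon \cite{FS} along the whole flow, and Bonforte--Grillo--V\'azquez \cite{BGV} in relative error. Rates of convergence are due to Bonforte--Figalli \cite{BFig}, Jin--Xiong \cite{JX20} and Choi--McCann--Seis \cite{CMS}.

From now on $m=\frac{n-2}{n+2}$ and $p=\frac{n+2}{n-2}$. By Pohozaev's identity, \eqref{eq:elliptic} then has no solution in a star-shaped domain, and the rescaled flow may concentrate. Galaktionov--King \cite{GK} derived the rate of concentration for radial solutions in a ball, and Sire--Wei--Zheng \cite{SWZ} constructed concentrating solutions by gluing. The first classification in general domains is the theorem of Jin--Xiong \cite{JX24} stated below.

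Let $K(n)$ be the sharp Sobolev constant, and put
\[
Y_\om(w)=\frac{\|\nabla w\|^2_{L^2(\om)}}{\|w\|^2_{L^{p+1}(\om)}},\qquad
U_{a,\lda}(x)=[n(n-2)]^{\frac{n-2}4}\Big(\frac{\lda}{1+\lda^2|x-a|^2}\Big)^{\frac{n-2}2}.
\]
Then $Y_\om>K(n)$ on $H_0^1(\om)\setminus\{0\}$, $-\Delta U_{a,\lda}=U_{a,\lda}^p$, and $\int_{\R^n}U_{a,\lda}^{p+1}\,\ud x=K(n)^{n/2}$. Let $h_{a,\lda}$ and $H(a,\cdot)$ be the harmonic functions in $\om$ with boundary values $U_{a,\lda}$ and $[n(n-2)]^{\frac{n-2}4}|x-a|^{2-n}$, respectively. The projected bubble is $PU_{a,\lda}=U_{a,\lda}-h_{a,\lda}$.

\begin{thm}[Jin--Xiong \cite{JX24}]\label{thm:main}
Suppose that $Y_\om(\rho_0^m)\le2^{2/n}K(n)$, and fix $\delta\in(0,T^*)$. The solution of \eqref{eq:fde} satisfies one of the following alternatives.
\begin{itemize}
\item[(i)] For some solution $S$ of \eqref{eq:elliptic} and all $t\in(\delta,T^*)$,
\[
\left\|\frac{(T^*-t)^{-\frac{n-2}4}\rho^m(\cdot,t)}{S}-\Big(\frac4{n+2}\Big)^{\frac{n-2}4}\right\|_{C^2(\overline\om)}\le C_1|\ln(T^*-t)|^{-\gamma_1}.
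\]
\item[(ii)] For some smooth functions $a:(0,T^*)\to\om$ and $\lda:(0,T^*)\to[1,\infty)$, and all $t\in(\delta,T^*)$,
\[
\left\|\frac{(T^*-t)^{-\frac{n-2}4}\rho^m(\cdot,t)}{PU_{a(t),\lda(t)}}-\Big(\frac4{n+2}\Big)^{\frac{n-2}4}\right\|_{L^\infty(\om)}\le C_2|\ln(T^*-t)|^{-\gamma_2}.
\]
Moreover, there are $a_{T^*}\in\om$ and $\lda_*\in(0,\infty)$ such that, as $t\uparrow T^*$,
\[
|\ln(T^*-t)|^{\frac1{n-2}}|a(t)-a_{T^*}|\to0,\qquad |\ln(T^*-t)|^{-\frac1{n-2}}\lda(t)\to\lda_*.
\]
\end{itemize}
Here $\gamma_1,\gamma_2>0$ depend only on $n,\om,\rho_0$, and $C_1,C_2>0$ only on $n,\om,\rho_0,\delta$.
\end{thm}

Our proof gives the explicit values
\begin{equation}\label{eq:explicit}
\gamma_2=\frac1{n-1},\qquad
\lda_*^{n-2}=\frac{(n+1)(n-2)}{2K(n)^{n/2}}\,H(a_{T^*},a_{T^*})\int_{\R^n}U_{0,1}^p\,\ud y.
\end{equation}

The main work in \cite{JX24} is to determine the size of the energy dissipation $M$ at every time. The velocity of the flow is split into unstable, central and stable parts in a time dependent weighted space. Differential inequalities show that the central part dominates, and this part is computed from Pohozaev identities, using expansions of $PU_{a,\lda}$ and $W^{2,2}$ and trace estimates of the remainder. A boundary estimate from \cite{JX20} keeps the bubble away from $\pa\om$. Two observations allow us to omit all of these steps.

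The first is that the boundary condition can be treated as a source term. We extend the rescaled solution by zero, divide it by the \emph{unprojected} bubble, and lift it to $\Sn$. The resulting equation contains a positive measure near the south pole, of total mass $\beta$. Testing it against the coordinate functions gives, in the rescaled time and with $\kappa=\kappa(n)>0$,
\[
\kappa\,\dot\lda/\lda=\beta+o(\beta)+O(M),\qquad \lda\dot a=o(\beta)+O(M).
\]
No asymptotic expansion of $\beta$ is needed to derive this system.

The second is that the system can be integrated knowing only that $M$ is integrable in time, which is the energy identity. Since $\beta\ge0$, the center converges, and its limit is automatically an interior point. At that stage $\lda^{n-2}\beta$ converges by dominated convergence, which gives the rate.

Several ingredients have predecessors. The use of the dissipation to control quadratic errors in modulation equations is familiar from the energy critical heat equation; see Collot--Merle--Rapha\"el \cite{CMR} and especially Kim--Merle \cite{KM25,KM26}. The lift to the sphere was used for fast diffusion in $\R^n$ by del Pino--S\'aez \cite{dPS}, and in the linear theory of \cite{SWZ}. Following a bubble by differentiating a center of mass condition is an idea used by Struwe \cite{St05}. Lemma \ref{lem:error} is a one bubble stability estimate in the tradition of Rey \cite{Rey}, Bianchi--Egnell \cite{BE} and Ciraolo--Figalli--Maggi \cite{CFM}. Energy gap bounds similar to \eqref{eq:gap}, for any number of bubbles, were recently proved by Jin--Xiong--Zhou \cite{JXZ}. Alternative (i) rests on Simon's method \cite{Simon}, as it does in \cite{FS,JX20,JX24}.

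Besides \eqref{eq:reg} and standard estimates, we quote three theorems, each of which is also an input in \cite{JX24}. No result of \cite{JX24} is used.

Section \ref{sec:prelim} states the quoted theorems and the energy identities. Section \ref{sec:flow} lifts the equation to the sphere, separates the two alternatives, and settles the compact one. Section \ref{sec:bubble} treats the bubble and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Denote the original time by $\tau$, and set
\begin{equation}\label{eq:change}
v(x,t)=\Big(\frac{n+2}{4(T^*-\tau)}\Big)^{\frac{n-2}4}\rho^m(x,\tau),\qquad
t=\frac{n+2}4\ln\frac{T^*}{T^*-\tau}.
\end{equation}
Then $v$ vanishes on $\pa\om$, and in $\om\times(0,\infty)$ it solves the Yamabe flow equation
\begin{equation}\label{eq:v}
\pa_tv^p=\Delta v+v^p=(1-\cR)v^p,\qquad\mbox{where }\cR:=-v^{-p}\Delta v.
\end{equation}
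By \eqref{eq:reg}, each $\pa_t^lv/v$ is bounded on compact time intervals. This justifies the differentiations and integrations by parts below. Define
\[
E(w)=\int_\om\Big(\frac{|\nabla w|^2}2-\frac{|w|^{p+1}}{p+1}\Big)\ud x,\qquad
M(t)=\int_\om(\cR-1)^2v^{p+1}\,\ud x.
\]
The constants $c,C>0$ may depend on $n,\om,\rho_0$, and $o(\cdot)$ refers to $t\to\infty$.

We use the following three results. None of them involves an energy threshold.

\begin{thm}[{\cite[Corollary 2.7]{JX20}}]\label{thm:R}
One has $\|\cR(\cdot,t)-1\|_{L^\infty(\om)}\to0$ as $t\to\infty$.
\end{thm}

\begin{thm}[Struwe \cite{St84}; see also \cite{BC}]\label{thm:struwe}
Let $w_k\ge0$ be bounded in $H_0^1(\om)$, with $\Delta w_k+w_k^p\to0$ in $H^{-1}(\om)$, and extend $w_k$ by zero. There are a nonnegative weak solution $S\in H_0^1(\om)$ of $-\Delta S=S^p$, an integer $\ell\ge0$, and $a_k^i\in\om$, $\lda_k^i>0$ for $1\le i\le\ell$, such that along a subsequence $\lda_k^id(a_k^i)\to\infty$ and
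\[
\Big\|\nabla\Big(w_k-S-\sum_{i=1}^\ell U_{a_k^i,\lda_k^i}\Big)\Big\|_{L^2(\R^n)}\to0,\qquad
\|\nabla w_k\|_{L^2}^2\to\|\nabla S\|_{L^2}^2+\ell K(n)^{n/2}.
\]
\end{thm}

\begin{thm}[Feireisl--Simondon \cite{FS}; see also \cite{Ak}]\label{thm:LS}
Let $S$ be a classical solution of \eqref{eq:elliptic}, and let $A>0$. There are $\theta\in(0,\frac12)$ and $\varepsilon,C>0$ such that
\[
|E(w)-E(S)|^{1-\theta}\le C\|\Delta w+w^p\|_{H^{-1}(\om)}
\]
whenever $w\in H_0^1(\om)$, $0\le w\le A$ and $\|w-S\|_{H_0^1(\om)}<\varepsilon$.
\end{thm}

We also recall the uniform Hopf lemma \cite[Lemma 3.2]{BCa}: if $w\in H_0^1(\om)$ and $-\Delta w=F\ge0$ with $F$ bounded, then
\begin{equation}\label{eq:hopf}
w(x)\ge c(\om)\,d(x)\int_\om F(y)\,d(y)\,\ud y.
\end{equation}
Let $\Psi$ solve $-\Delta\Psi=1$ in $\om$ with $\Psi=0$ on $\pa\om$, so that $c\,d\le\Psi\le Cd$.

The next lemma collects known computations; compare \cite{BH,JX20}.

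\begin{lem}\label{lem:energy}
\begin{itemize}
\item[(i)] $Y_\om(v)$ is nonincreasing and is at most $Y_\om(\rho_0^m)$. If it is constant, then $v(\cdot,t)$ is a multiple of $v(\cdot,1)$ for every $t>0$.
\item[(ii)] Both $\int_\om|\nabla v|^2\,\ud x$ and $\int_\om v^{p+1}\,\ud x$ converge to $V_\infty:=\lim_{t\to\infty}Y_\om(v)^{n/2}$.
\item[(iii)] The function $\cE(t):=E(v(\cdot,t))-V_\infty/n$ decreases to $0$, and $\cE'=-M/p$. In particular, $M\in L^1(1,\infty)$.
\item[(iv)] $M(t)\le C\cE(t-1)$ for large $t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V=\int_\om v^{p+1}$ and $r=V^{-1}\int_\om|\nabla v|^2=V^{-1}\int_\om\cR v^{p+1}$. Since $pv_t=(1-\cR)v$,
\[
\frac{\ud}{\ud t}E(v)=-\frac Mp,\qquad
\frac{\ud}{\ud t}\ln Y_\om(v)=-\frac2{prV}\int_\om(\cR-r)^2v^{p+1}\,\ud x.
\]
The usual energy inequality $\|\nabla\rho^m\|_{L^2}\le\|\nabla\rho_0^m\|_{L^2}$ and the continuity of $\rho$ in $L^{m+1}(\om)$ at time zero give $Y_\om(v)\le Y_\om(\rho_0^m)$. If $Y_\om(v)$ is constant, then $\cR=r$, so $v_t/v$ does not depend on $x$. This proves (i). Since $Y_\om(v)=rV^{2/n}$ and $r\to1$ by Theorem \ref{thm:R}, (ii) and (iii) follow.

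For (iv), write $M=p^2\int_\om v^{p-1}v_t^2$. Differentiating \eqref{eq:v} in $t$ and testing against $v_t$, we find
\[
M'=-2p\int_\om|\nabla v_t|^2\,\ud x+p^2\int_\om\Big(2-(p-1)\frac{v_t}v\Big)v^{p-1}v_t^2\,\ud x\le3M
\]
for large $t$, by Theorem \ref{thm:R}. Hence $M(t)\le C\int_{t-1}^tM\le C\cE(t-1)$.
\end{proof}

Until the final proof of Theorem \ref{thm:main}, all estimates are for large $t$. In particular, $\frac12\le\cR\le2$.

\section{The Dirichlet Yamabe flow on the sphere}\label{sec:flow}

Extend $v$ by $0$ and $\cR$ by $1$ outside $\om$. Given $a\in\R^n$ and $\lda>0$, we identify $\R^n$ with $\Sn\setminus\{-\mathbf e\}$, where $\mathbf e=(0,\dots,0,1)$, through the stereographic map
\[
\xi=\Big(\frac{2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\Big),\qquad y=\lda(x-a).
\]
The measure $U_{a,\lda}^{p+1}\,\ud x$ becomes the rotation invariant measure $\mu$ on $\Sn$ with total mass $|\mu|=K(n)^{n/2}$. We write $\|\cdot\|_s$ for the norm of $L^s(\Sn,\mu)$. The conformal covariance of the Laplacian reads
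\[
-\Delta(U_{a,\lda}\psi)=U_{a,\lda}^p\,L\psi,\qquad L:=1-\frac4{n(n-2)}\Delta_{\Sn}.
\]
On spherical harmonics of degree $k$, the operator $L$ is multiplication by $1+\frac{4k(k+n-1)}{n(n-2)}$. In particular, $L1=1$ and $L\xi=p\xi$.

The inverse $\cG=L^{-1}$ has kernel $c(n)|\xi-\zeta|^{2-n}$, and $U_{a,\lda}\cG\psi$ is the Newtonian potential of $U_{a,\lda}^p\psi$. As a function of either variable, the kernel is bounded in $L^q$ for
\[
q:=\frac{n-1}{n-2}\in(1,2].
\]
Hence, for functions $\psi$ and finite signed measures $\varsigma$,
\begin{equation}\label{eq:G}
\|\cG\psi\|_\infty\le C\|\psi\|_{n-1},\qquad \|\cG\varsigma\|_q\le C|\varsigma|(\Sn).
\end{equation}

Let $\nu$ be the outer normal of $\pa\om$. Define a function $f$, a positive measure $\sigma$ on $\Sn$, and its mass $\beta$, by
\[
f=\frac v{U_{a,\lda}},\qquad
\int\psi\,\ud\sigma=\int_{\pa\om}\psi\,U_{a,\lda}|\pa_\nu v|\,\ud\mathcal H^{n-1},\qquad \beta=\sigma(\Sn).
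\]
For $\psi\in C^\infty(\Sn)$, Green's formula for $v$ and $U_{a,\lda}\psi$ in $\om$ gives
\begin{equation}\label{eq:weak}
\int fL\psi\,\ud\mu=\int\cR f^p\psi\,\ud\mu-\int\psi\,\ud\sigma.
\end{equation}
Equivalently,
\begin{equation}\label{eq:f}
f=\cG(\cR f^p)-\cG\sigma.
\end{equation}

The following bound is an instance of the Br\'ezis--Kato argument \cite{BK}. The parameters $a,\lda$ may depend on $t$.

\begin{lem}\label{lem:upper}
If $\{f(\cdot,t):t\ge t_0\}$ is relatively compact in $L^{p+1}(\mu)$, then $f\le C$ for large $t$.
\end{lem}

\begin{proof}
Since $\sigma\ge0$, \eqref{eq:f} gives
\[
0\le f\le2\cG(f^p)\le2k^p+2\cG(f^p\mathbf 1_{\{f>k\}})\quad\mbox{for every }k>0.
\]
Take $s=(n-1)p>\frac n{n-2}$. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
\[
\|f\|_s\le Ck^p+C\|f^{p-1}\mathbf 1_{\{f>k\}}\|_{n/2}\,\|f\|_s.
\]
Because $(p-1)\frac n2=p+1$, compactness provides a $k$, independent of $t$, for which the last term is at most $\frac12\|f\|_s$. This norm is finite at each time, so $\|f\|_s\le C$. Now \eqref{eq:G} yields $\|f\|_\infty\le C\|f^p\|_{n-1}\le C$.
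\end{proof}

\begin{prop}\label{prop:dichotomy}
If $Y_\om(\rho_0^m)\le2^{2/n}K(n)$, then one of the following holds.
\begin{itemize}
\item[(i)] The orbit $\{v(\cdot,t):t\ge1\}$ is relatively compact in $H_0^1(\om)$.
\item[(ii)] $V_\infty=K(n)^{n/2}$, and there are $\bar a(t)\in\om$ and $\bar\lda(t)>0$, not necessarily continuous, with $\bar\lda\,d(\bar a)\to\infty$ and $\|v-U_{\bar a,\bar\lda}\|_{L^{p+1}(\R^n)}\to0$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:energy}, $K(n)^{n/2}\le V_\infty\le2K(n)^{n/2}$. If $V_\infty=2K(n)^{n/2}$, then $Y_\om(v)$ is constant. Thus $v(\cdot,t)$ is a bounded multiple of $v(\cdot,1)$, and (i) holds.

Assume $V_\infty<2K(n)^{n/2}$, and let $t_k\to\infty$ be arbitrary. The sequence $v(\cdot,t_k)$ is bounded in $H_0^1(\om)$, and $\Delta v+v^p=(1-\cR)v^p\to0$ in $L^{\frac{2n}{n+2}}(\om)\subset H^{-1}(\om)$. Theorem \ref{thm:struwe} therefore gives
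\[
V_\infty=\|\nabla S\|_{L^2}^2+\ell K(n)^{n/2}.
\]
If $S\not\equiv0$, then $\|\nabla S\|_{L^2}^2=Y_\om(S)^{n/2}>K(n)^{n/2}$. So if $V_\infty>K(n)^{n/2}$, we have $\ell=0$ for every sequence, which is (i). If $V_\infty=K(n)^{n/2}$, we have $S\equiv0$ and $\ell=1$ for every sequence, which gives (ii).
\end{proof}

\begin{prop}\label{prop:compact}
In case (i) of Proposition \ref{prop:dichotomy}, there are a solution $S$ of \eqref{eq:elliptic} and $\gamma>0$ such that $\|v/S-1\|_{C^2(\overline\om)}\le Ct^{-\gamma}$ for large $t$.
\end{prop}

\begin{proof}
\emph{Step 1. Convergence in an integral norm.} Lemma \ref{lem:upper} with $(a,\lda)=(0,1)$ shows that $v\le C$. Thus $|\Delta v|\le C$ and $v\le C\Psi$. The closure of the orbit is compact and does not contain $0$, so $\int_\om v^pd\ge c$. Together with \eqref{eq:hopf}, this gives
\begin{equation}\label{eq:harnack}
c\,d\le v\le Cd.
\end{equation}
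The limit points of $v$ as $t\to\infty$ form a compact subset of $H_0^1(\om)$. They are classical solutions of \eqref{eq:elliptic} with energy $V_\infty/n$. Cover this set by finitely many of the balls in Theorem \ref{thm:LS}, and take the smallest $\theta$. For large $t$,
\[
\cE^{1-\theta}\le C\|\Delta v+v^p\|_{L^2}=C\|\pa_tv^p\|_{L^2}\le CM^{1/2}.
\]
Since $\cE'=-M/p$, we obtain $\cE'\le-c\,\cE^{2-2\theta}$, and $M^{1/2}\le-C(\cE^\theta)'$ as long as $\cE>0$. If $\cE$ reaches $0$, then $M$ vanishes from that time on. In either case,
\[
\int_t^\infty\|\pa_tv^p\|_{L^2}\le C\cE(t)^\theta\le Ct^{-\frac\theta{1-2\theta}}.
\]
Hence there is only one limit point $S$, and
\begin{equation}\label{eq:L2rate}
\|v-S\|_{L^{2p}}^p\le\|v^p-S^p\|_{L^2}\le Ct^{-\frac\theta{1-2\theta}}.
\end{equation}

\emph{Step 2. A uniform $C^{3,\alpha}$ bound.} Fix $x_0\in\om$ and a large $t_0$. Let $r=d(x_0)/2$ and
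\[
\tilde v(y,s)=r^{-1}v(x_0+ry,\,t_0+r^{p+1}s),\qquad (y,s)\in B_1\times(-1,0].
\]
Then $\pa_s\tilde v^p=\Delta\tilde v+r^{p+1}\tilde v^p$, and $c\le\tilde v\le C$ by \eqref{eq:harnack}. The equation is uniformly parabolic, so the Krylov--Safonov and Schauder estimates bound all derivatives of $\tilde v$ in smaller cylinders.

Differentiating in $s$, we see that $\tilde v_s$ solves a homogeneous linear parabolic equation whose coefficients have bounded derivatives in these cylinders. Also $|\tilde v_s|\le Cr^{p+1}$, because $\cR$ is bounded. Hence $\|\tilde v_s(\cdot,0)\|_{C^2(B_{1/2})}\le Cr^{p+1}$. The same bound then holds for $\Delta\tilde v=p\tilde v^{p-1}\tilde v_s-r^{p+1}\tilde v^p$. Scaling back,
\[
|\nabla^k\Delta v|\le Cd^{\,p-k}\quad\mbox{in }\om,\qquad k=0,1,2.
\]
It follows that $\Delta v$ is bounded in $C^{1,\alpha}(\overline\om)$ for $\alpha=\min\{p-1,\frac12\}$. Indeed, to estimate the difference of $\nabla\Delta v$ at $x$ and $x'$, use $k=2$ if $|x-x'|\le d(x)/2$ and $k=1$ otherwise. By the global Schauder estimate, $\|v\|_{C^{3,\alpha}(\overline\om)}\le C$.

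\emph{Step 3. Interpolation.} The limit $S$ inherits this bound and \eqref{eq:harnack}. Interpolating with \eqref{eq:L2rate} gives $\|v-S\|_{C^3(\overline\om)}\le Ct^{-\gamma}$ for some $\gamma>0$.

If $w\in C^3(\overline\om)$ vanishes on $\pa\om$, then $w/x_n=\int_0^1\pa_nw(x',sx_n)\,\ud s$ in coordinates that flatten the boundary. Thus $\|w/\Psi\|_{C^2}\le C\|w\|_{C^3}$. Applying this to $w$ and to $S$, and using $S/\Psi\ge c$, we get
\begin{equation}\label{eq:divide}
\|w/S\|_{C^2(\overline\om)}\le C\|w\|_{C^3(\overline\om)}.
\end{equation}
The choice $w=v-S$ finishes the proof.
\end{proof}

\section{One bubble dynamics}\label{sec:bubble}

In this section we assume case (ii) of Proposition \ref{prop:dichotomy}.

\subsection{Choice of the bubble}

\begin{lem}\label{lem:choice}
For large $t$, the function $\Phi(t,a,\lda)=\int_\om v^pU_{a,\lda}\,\ud x$ has a unique maximum point $(a(t),\lda(t))$ in $\R^n\times(0,\infty)$. This point is smooth in $t$, and
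\begin{equation}\label{eq:close}
a\in\om,\qquad \lda\,d(a)\to\infty,\qquad \|v-U_{a,\lda}\|_{L^{p+1}(\R^n)}\to0.
\end{equation}
\end{lem}

\begin{proof}
The function $\bar v(y)=\bar\lda^{-\frac{n-2}2}v(\bar a+y/\bar\lda,t)$ tends to $U_{0,1}$ in $L^{p+1}(\R^n)$. By H\"older's inequality,
\[
\Phi(t,\bar a+z/\bar\lda,\,l\bar\lda)=\int_{\R^n}\bar v^pU_{z,l}\,\ud y\ \longrightarrow\
\int_{\R^n}U_{0,1}^pU_{z,l}\,\ud y=|\mu|-\frac12\|\nabla(U_{z,l}-U_{0,1})\|_{L^2}^2,
\]
uniformly in $(z,l)\in\R^n\times(0,\infty)$ and locally in $C^2$. The limit tends to $0$ as $(z,l)$ leaves compact sets, and $(0,1)$ is its only maximum point. Its Hessian there is negative definite, because the $n+1$ derivatives of $U_{z,l}$ in the parameters are linearly independent.

So, for large $t$, the left side has a negative definite Hessian on a fixed small ball around $(0,1)$, and attains its maximum only in the interior of that ball. The maximum point is thus unique, and it tends to $(0,1)$. This gives \eqref{eq:close}. The same description is valid at nearby times with $\bar a,\bar\lda$ frozen. Since $\Phi$ is smooth, the implicit function theorem shows that $(a,\lda)$ is smooth.
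\end{proof}

From now on $\xi,f,\sigma,\beta$ are defined with these parameters, and $U=U_{a(t),\lda(t)}$. Put
\[
\phi=f-1,\qquad N=f^p-1-p\phi,\qquad g=\cR f^p-1=p\phi+N+(\cR-1)f^p.
\]
By \eqref{eq:close}, $\|\phi\|_{p+1}\to0$. Hence $0\le f\le C$ by Lemma \ref{lem:upper}, and so
\begin{equation}\label{eq:N}
|N|\le C\phi^2,\qquad \|(\cR-1)f^p\|_2^2\le CM.
\end{equation}
Taking $\psi=1$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:mass}
\beta=\int(g-\phi)\,\ud\mu\to0.
\end{equation}
A direct computation shows that
\begin{equation}\label{eq:dU}
(\lda^{-1}\nabla_a,\ \lda\pa_\lda)\,U_{a,\lda}=\frac{n-2}2\,U_{a,\lda}\,\xi.
\end{equation}
The vanishing of $\nabla_{a,\lda}\Phi$ is therefore the center of mass condition
\begin{equation}\label{eq:orth}
\int_\om v^pU\xi\,\ud x=\int f^p\xi\,\ud\mu=0.
\end{equation}

\subsection{Estimate of the error}

\begin{lem}\label{lem:error}
We have $\|\phi\|_2^2+\|g\|_2^2\le CM+o(\beta)$.
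\end{lem}

\begin{proof}
Since $\cG1=1$, equation \eqref{eq:f} can be written as
\[
(1-p\cG)\phi=\cG\big((\cR-1)f^p\big)+\psi,\qquad \psi:=\cG N-\cG\sigma.
\]
The function $\psi$ is uniformly bounded, because the other terms of this equation are. As $q\le2$, \eqref{eq:G} and \eqref{eq:N} give
\[
\|\psi\|_2^2\le C\|\psi\|_q^q\le C(\|\phi\|_2^2+\beta)^q.
\]
The kernel of $1-p\cG$ in $L^2(\mu)$ is spanned by $\xi_1,\dots,\xi_{n+1}$, and its other eigenvalues are bounded away from $0$. By \eqref{eq:orth},
\[
p\int\phi\,\xi\,\ud\mu=-\int N\xi\,\ud\mu=O(\|\phi\|_2^2).
\]
Consequently,
\[
\|\phi\|_2^2\le CM+C(\|\phi\|_2^2+\beta)^q+C\|\phi\|_2^4.
\]
Since $q>1$ and $\|\phi\|_2+\beta\to0$, this proves the bound for $\phi$. The bound for $g$ follows from \eqref{eq:N}.
\end{proof}

\subsection{Finite dimensional reduction}

\begin{lem}\label{lem:ode}
Let $\omega=(\lda\dot a,\dot\lda/\lda)\in\R^{n+1}$ and $\kappa=\frac{n+2}{2(n+1)}|\mu|$. Then
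\[
\kappa\,\omega=\beta\,\mathbf e+o(\beta)+O(M).
\]
\end{lem}

\begin{proof}
Differentiating \eqref{eq:orth} in $t$ and using \eqref{eq:v}, we get
\begin{equation}\label{eq:two}
\int(1-\cR)f^p\xi\,\ud\mu+\int_{\R^n}v^p\,\pa_t(U\xi)\,\ud x=0.
\end{equation}
For the first term, take $\psi=\xi$ in \eqref{eq:weak}. Since $L\xi=p\xi$ and $\int\xi\,\ud\mu=0$,
\[
\int(1-\cR)f^p\xi\,\ud\mu=\int N\xi\,\ud\mu-\int\xi\,\ud\sigma.
\]
On the support of $\sigma$ we have $|y|\ge\lda\,d(a)\to\infty$, so $\xi\to-\mathbf e$ uniformly there. By \eqref{eq:N} and Lemma \ref{lem:error}, the first term of \eqref{eq:two} equals $\beta\mathbf e+o(\beta)+O(M)$.

For the second term, \eqref{eq:dU} gives $\pa_tU=\frac{n-2}2(\omega\cdot\xi)U$. Moreover, $|\pa_t\xi|\le C|\omega|$, since $|\pa_ty|\le(1+|y|)|\omega|$ and $|\nabla_y\xi|\le C(1+|y|^2)^{-1}$. Replacing $v^p$ by $U^p$ therefore causes an error of at most $C|\omega|\,\|f^p-1\|_1=o(|\omega|)$. Differentiating the identity $\int_{\R^n}U^p\cdot U\xi\,\ud x=0$, we find
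\[
\int_{\R^n}U^p\,\pa_t(U\xi)\,\ud x=-\frac{n+2}2\int(\omega\cdot\xi)\,\xi\,\ud\mu=-\kappa\,\omega.
\]
Thus $\kappa\omega+o(|\omega|)=\beta\mathbf e+o(\beta)+O(M)$. This implies $|\omega|\le C(\beta+M)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:rate}
There is $a_\infty\in\om$ such that $\lda|a-a_\infty|\to0$ and
\[
\lda^{n-2}\beta\to b,\qquad \frac{\lda^{n-2}}t\to\frac{(n-2)b}\kappa,\qquad
\mbox{where }b:=H(a_\infty,a_\infty)\int_{\R^n}U_{0,1}^p\,\ud y>0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:ode}, we can write
\[
\dot\lda/\lda=(1+o(1))\beta/\kappa+\eta,\qquad |\eta|\le CM.
\]
For instance, let $\eta$ be the truncation of $\dot\lda/\lda-\beta/\kappa$ at the levels $\pm CM$. Since $M$ is integrable, the function $\Lambda(t)=\lda(t)\exp\int_t^\infty\eta$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda/\lda\to1,\qquad \dot\Lambda/\Lambda=(1+o(1))\beta/\kappa\ge0.
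\end{equation}
The first $n$ components of Lemma \ref{lem:ode} now give $|\dot a|\le o(1)\dot\Lambda/\Lambda^2+CM/\Lambda$. As $\Lambda$ is nondecreasing,
\[
\int_t^\infty|\dot a|\le\frac1{\Lambda(t)}\Big(o(1)+C\int_t^\infty M\Big)=o\Big(\frac1{\lda(t)}\Big).
\]
So $a$ has a limit $a_\infty$, and $\lda|a-a_\infty|\to0$. Since $\lda\,d(a)\to\infty$, we have $|a-a_\infty|<d(a)$ for large $t$. Hence $a_\infty\in\om$.

It follows that $\lda^{\frac{n-2}2}h_{a,\lda}\to H(a_\infty,\cdot)$ uniformly on $\pa\om$, and then on $\overline\om$ by the maximum principle. By Green's formula, $\beta=\int_\om h_{a,\lda}\cR v^p\,\ud x$. In the variable $y$, this reads
\[
\lda^{n-2}\beta=\int_{\lda(\om-a)}\lda^{\frac{n-2}2}h_{a,\lda}(a+y/\lda)\;\cR f^p\;U_{0,1}^p(y)\,\ud y.
\]
The factor $\cR f^p$ is bounded and tends to $1$ in $\mu$-measure, and $U_{0,1}^p$ is integrable. Dominated convergence gives $\lda^{n-2}\beta\to b$. Finally, \eqref{eq:Lambda} shows that $(\Lambda^{n-2})'\to(n-2)b/\kappa$, which proves the last limit.
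\end{proof}

\subsection{Estimate of the relative error}

\begin{prop}\label{prop:relative}
For large $t$, we have $\|v/PU_{a,\lda}-1\|_{L^\infty(\om)}\le Ct^{-\frac1{n-1}}$.
\end{prop}

\begin{proof}
We first show that $g$ decays. By \eqref{eq:mass} and convexity,
\begin{align*}
\int_\om|\nabla v|^2\,\ud x&=\int(1+g)(1+\phi)\,\ud\mu=|\mu|+\beta+\int(2\phi+g\phi)\,\ud\mu,\\
\int_\om v^{p+1}\,\ud x&=\int(1+\phi)^{p+1}\,\ud\mu\ge|\mu|+(p+1)\int\phi\,\ud\mu.
\end{align*}
The terms linear in $\phi$ cancel in $E(v)$. Since $V_\infty=|\mu|$, Lemma \ref{lem:error} gives
\begin{equation}\label{eq:gap}
\cE\le\frac\beta2+\frac12\int g\phi\,\ud\mu\le C(\beta+M).
\end{equation}
Here $M=-p\cE'$, and $\beta\le C/t$ by Proposition \ref{prop:rate}. Thus $\cE'+c\,\cE\le C/t$, whence $\cE\le C/t$. Lemma \ref{lem:energy}(iv) yields $M\le C/t$, and Lemma \ref{lem:error} yields $\|g\|_2^2\le C/t$. As $g$ is bounded and $n-1\ge2$, we deduce from \eqref{eq:G} that
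\[
\big\|\cG|g|\big\|_\infty\le C\|g\|_{n-1}\le Ct^{-\frac1{n-1}}.
\]

Now let $w=v-PU_{a,\lda}$. It satisfies $-\Delta w=U^pg$ in $\om$ and vanishes on $\pa\om$. Comparison with the Newtonian potential of $U^p|g|$ gives
\[
|w|\le U\,\cG|g|\le Ct^{-\frac1{n-1}}U.
\]
Since $a\to a_\infty\in\om$, the maximum principle and \eqref{eq:hopf} show that
\[
h_{a,\lda}\le C\lda^{-\frac{n-2}2},\qquad PU_{a,\lda}\ge c\,\lda^{-\frac{n-2}2}d.
\]
Fix a closed ball $D\subset\om$ centered at $a_\infty$. On $D$ we have $U=PU_{a,\lda}+h_{a,\lda}\le C\,PU_{a,\lda}$, and the desired estimate holds there.

On $\om\setminus D$ we have $|\Delta w|\le C\lda^{-\frac{n+2}2}$, and $PU_{a,\lda}$ is superharmonic. By the maximum principle in $\om\setminus D$,
\[
|w|\le Ct^{-\frac1{n-1}}PU_{a,\lda}+C\lda^{-\frac{n+2}2}\Psi\le C\big(t^{-\frac1{n-1}}+\lda^{-2}\big)PU_{a,\lda}.
\]
It remains to note that $\lda^{-2}\le Ct^{-\frac2{n-2}}\le Ct^{-\frac1{n-1}}$.
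\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:change},
\[
(T^*-\tau)^{-\frac{n-2}4}\rho^m=\Big(\frac4{n+2}\Big)^{\frac{n-2}4}v,\qquad
\frac t{|\ln(T^*-\tau)|}\to\frac{n+2}4\quad\mbox{as }\tau\uparrow T^*.
\]
In case (i) of Proposition \ref{prop:dichotomy}, Proposition \ref{prop:compact} gives alternative (i) for $\tau$ near $T^*$.

In case (ii), Propositions \ref{prop:rate} and \ref{prop:relative} give alternative (ii) for $\tau$ near $T^*$, with $a_{T^*}=a_\infty$ and the values \eqref{eq:explicit}. To define the parameters at all times, choose $t_0$ so large that $a(t)\in\om$ and $\lda(t)\ge1$ are defined for $t\ge t_0$. Then compose them with a smooth map $(0,\infty)\to[t_0,\infty)$ that is the identity on $[t_0+1,\infty)$.

Finally, on any interval $[\delta,\tau_1]$ with $\tau_1<T^*$, the norms in the theorem are bounded, by \eqref{eq:reg} together with \eqref{eq:divide} or \eqref{eq:hopf}. The function $|\ln(T^*-\tau)|$ is also bounded there. After enlarging $C_1$ or $C_2$, the estimates therefore hold on all of $(\delta,T^*)$. The solution is determined by $n$, $\om$ and $\rho_0$, and $\delta$ enters only in this last step, so the constants have the stated dependence.
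\end{proof}

\end{document}
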